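\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumerate}

\numberwithin{equation}{section}

\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\hh}{hh}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hn}{H}
\DeclareMathOperator{\tr}{Tr}

\newcommand{\Aop}{A^{\mathrm{op}}}
\newcommand{\Der}{\mathsf{D}}
\newcommand{\Dper}{\Der_{\mathrm{perf}}}
\newcommand{\Lte}{\otimes^{\mathrm{L}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{Rem}[thm]{Remark}

\title[Riemann-Roch and finite rank operators]{The Riemann-Roch Theorem for dg Algebras via Finite Rank Operators}
\author{Claude}
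\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ and $g$ be endomorphisms of a left and a right perfect module over a smooth proper dg algebra. F.~Petit's Riemann-Roch theorem computes the supertrace of $g\otimes f$ from the Hochschild classes of $f$ and $g$. We prove it by replacing $g\otimes f$ with a homotopic operator of finite rank and reading off the trace of that operator.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{ShkHRR}, D.~Shklyarov established a Hirzebruch-Riemann-Roch theorem for perfect modules over a proper dg algebra. Adapting methods of M.~Kashiwara and P.~Schapira \cite{KS}, F.~Petit \cite{Petit} proved a version for modules equipped with endomorphisms, in which the pairing on Hochschild homology comes from Serre duality. Its geometric counterpart is the ``baggy Cardy condition'' of A.~C\u{a}ld\u{a}raru and S.~Willerton \cite[Theorem 16]{CW}, which they obtain from a calculus of adjoint integral kernels.

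The proof in \cite{Petit} has several stages. One attaches to a perfect bimodule a map between Hochschild homologies, and shows that the map attached to the diagonal respects Hochschild classes. One combines it with the K\"unneth isomorphism, which must respect these classes too. Finally, one compares the resulting pairing with the one given by Serre duality. A.~Polishchuk and A.~Vaintrob \cite[Theorem 1.3.1]{PV} also argue by functoriality and the K\"unneth isomorphism, and state the formula for the first of these two pairings. J.~Campbell and K.~Ponto \cite{CP} have extended it to symmetric monoidal bicategories.

This note gives a proof in which none of these stages occurs. It consists of one commutative diagram of bimodules and the formula for the trace of an operator of rank one. The statement is \cite[Theorem 5.6]{Petit}, here over a field $k$ of any characteristic:

\begin{thmintro}
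Suppose that the dg algebra $A$ is proper and homologically smooth. For every endomorphism $f$ of an object $M$ of $\Dper(A)$ and every endomorphism $g$ of an object $N$ of $\Dper(\Aop)$,
\[
\hh_k(N\Lte_A M,\,g\Lte_A f)=\hh_{\Aop}(N,g)\cup\hh_A(M,f).
\]
\end{thmintro}

The idea is to use one bimodule resolution $P\to A$ in two opposite ways. We represent $f$ by a map $M\to P\otimes_A M$ and $g$ by a map $N\otimes_A P\to N$. The hypotheses allow both maps to be given by finite sums of tensors, and the composite
\[
N\otimes_A M\longrightarrow N\otimes_A P\otimes_A M\longrightarrow N\otimes_A M
\]
then has finite rank over $k$. Its trace is, term by term, the right-hand side of the formula.

The ingredients are known. For a projective module over an ordinary algebra, the computation is the classical evaluation of a character on a Hattori-Stallings trace \cite{Hattori}, \cite{Stallings}, \cite{Bass}; see Y.~Han \cite{Han} for finite dimensional algebras. The quasi-isomorphism (\ref{theta}) underlies M.~Van den Bergh's duality \cite{VdB}. The invertibility of the bimodule $A^*$, and the pairing it produces, are in \cite[\S 4]{ShkSerre}. The work closest to ours in spirit is that of H.~Minamoto \cite{Minamoto}. He obtains the Mukai pairing from an elementary pairing between Hochschild homology and cohomology, and deduces that the boundary-bulk and bulk-boundary maps are adjoint. Lemma \ref{contraction} is an explicit case of his formulas for duals of bimodules, and Propositions \ref{classN} and \ref{pairing} may be read as a chain-level form of that adjointness. Our contribution is the finite rank representative of $g\otimes f$ and the direct proof it gives. We take only definitions from \cite{Petit}, and assume only the basic theory of dg modules.

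\section{Conventions}

The field $k$ is arbitrary. Algebras and modules are differential graded, with cohomological grading. An undecorated $\otimes$ is taken over $k$, $\Hom^\bullet$ is the complex of graded maps, and $V^*=\Hom^\bullet_k(V,k)$. A dg algebra $A$ is proper when its total cohomology is finite dimensional, and homologically smooth when it is perfect over $A^e=A\otimes\Aop$.

We regard $\Aop$-modules as right $A$-modules, and modules over $A^e$ or $(\Aop)^e$ as $A$-bimodules. For a one-sided module $L$, the complex of $A$-linear maps $L\to A$ is denoted by $L^\vee$. If $R$ is a right module, then $R^*$ is a left module by $(a\xi)(x)=\xi(xa)$. The bimodule structure of $A^*$ is $(a\zeta b)(x)=\zeta(bxa)$.

For bimodules $X$ and $Y$, the complex $X\otimes_{A^e}Y$ is the quotient of $X\otimes Y$ by the relations $axb\otimes y=x\otimes bya$. It is symmetric in $X$ and $Y$. If $Z$ is a third bimodule, $L$ a left module and $R$ a right module, cyclic permutation of the factors identifies
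\begin{align*}
X\otimes_{A^e}(L\otimes R)&=R\otimes_A X\otimes_A L,\\
X\otimes_{A^e}(Y\otimes_A Z)&=Y\otimes_{A^e}(Z\otimes_A X).
\end{align*}

All formulas on elements, including those above, are subject to Koszul's sign rule \cite[\S 1]{DM}. They denote maps built from products, actions, evaluations and the symmetry $x\otimes y\mapsto(-1)^{|x||y|}y\otimes x$. The omitted sign depends only on the permutation of the symbols, so two such maps with the same unsigned expression are equal. Remark \ref{signs} displays the signs of the main computation. The symbol $\sum$ without an index stands for a finite sum of homogeneous terms.

\section{Perfect modules and duality}

\subsection{Models for perfect modules}\label{models}

In this subsection we choose representatives on which no functor needs to be derived.

\begin{defi}
A module over a dg algebra $B$ is \emph{h-finite} if it belongs to the thick subcategory generated by $B$ in the homotopy category of $B$-modules.
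\end{defi}

A module is perfect if and only if it receives a quasi-isomorphism from an h-finite one \cite[\S\S 3.1 and 5.3]{Keller}.

\begin{lemma}\label{basic}
Let $L$ be an h-finite $B$-module.
\begin{enumerate}[(i)]
\item The functors $\Hom^\bullet_B(L,-)$ and $-\otimes_B L$ preserve quasi-isomorphisms.
\item The module $L^\vee$ is h-finite, and $L\to L^{\vee\vee}$ is a homotopy equivalence.
\item For every $B$-module $X$, the map $L^\vee\otimes_B X\to\Hom^\bullet_B(L,X)$ sending $\varphi\otimes x$ to $\varphi(-)x$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Each property holds for $L=B$ and passes to shifts, cones and homotopy direct summands.
\end{proof}

From now on $A$ is proper and homologically smooth. We fix a quasi-isomorphism of bimodules $\pi\colon P\to A$ with $P$ h-finite over $A^e$.

By properness, h-finite $A$-modules have finite dimensional total cohomology. Moreover $A$ is homotopy equivalent over $k$ to a finite dimensional complex. Hence $A\otimes A$, and with it every h-finite bimodule, is h-finite on each side. By Lemma \ref{basic}(i), $\pi$ is then a homotopy equivalence of left modules, and also of right modules. It follows that
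\begin{equation}\label{augment}
\pi_M\colon P\otimes_A M\to M,\qquad \pi_N\colon N\otimes_A P\to N
\end{equation}
are homotopy equivalences of modules whenever $M$ and $N$ are h-finite, since this is so for $M=N=A$.

\subsection{The inverse dualizing bimodule}

We now write down the contraction which makes $A^*$ an invertible bimodule. Set
\[
W=\Hom^\bullet_{A^e}(P,A\otimes A).
\]
This is a model for the bimodule $\omega_A^{-1}$ of \cite{Petit}, and also for $\omega_{\Aop}^{-1}$. We write $w(p)=w'_p\otimes w''_p$, a finite sum being understood, so that
\[
w(apb)=aw'_p\otimes w''_pb,\qquad (awb)(p)=w'_pb\otimes aw''_p.
\]
By Lemma \ref{basic}, $W$ is an h-finite bimodule, and for every bimodule $X$ there is a natural quasi-isomorphism
\begin{equation}\label{theta}
\theta\colon W\otimes_{A^e}X\to\Hom^\bullet_{A^e}(P,X),\qquad
\theta(w\otimes x)(p)=w'_p\,x\,w''_p.
\end{equation}

\begin{lemma}\label{contraction}
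For an h-finite right module $N$, both arrows in
\[
W\otimes_A N^*\xrightarrow{\ \kappa_N\ }(N\otimes_A P)^\vee\xleftarrow{\ \pi_N^\vee\ }N^\vee
\]
are quasi-isomorphisms of left modules, where
\[
\kappa_N(w\otimes\xi)(x\otimes p)=\xi(xw'_p)\,w''_p.
\]
\end{lemma}

\begin{proof}
The map $\pi_N^\vee$ is the dual of a homotopy equivalence. The map $\kappa_N$ is the composite
\[
W\otimes_{A^e}(N^*\otimes A)\xrightarrow{\ \theta\ }\Hom^\bullet_{A^e}(P,N^*\otimes A)\to\Hom^\bullet_{A^e}(P,\Hom^\bullet_k(N,A)),
\]
whose source is $W\otimes_A N^*$ and whose target is $(N\otimes_A P)^\vee$. The second arrow is a quasi-isomorphism by Lemma \ref{basic}(i), because $N$ has finite dimensional total cohomology.
\end{proof}

For $N=A$ the two arrows are maps of bimodules. They define an isomorphism
\begin{equation}\label{kappa}
\kappa\colon W\otimes_A A^*\xrightarrow{\ \sim\ }A\qquad\text{in }\Der(A^e).
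\end{equation}
Replacing $A$ with $\Aop$ gives $A^*\otimes_A W\simeq A$. Thus $W\otimes_A-$ is an autoequivalence of $\Der(A^e)$, and $\kappa$ exhibits $A^*\Lte_A-$ as its inverse.

\section{Hochschild classes}

\subsection{Hochschild homology with coefficients}

This subsection collects the identifications that enter the definitions of the classes and of the pairing. For a bimodule $Y$, put
\[
\HH_0(A,Y)=\Hn^0(A\Lte_{A^e}Y)=\Hn^0(P\otimes_{A^e}Y),
\]
and let $\alpha_*$ be the map induced by a morphism $\alpha$ of $\Der(A^e)$. With our conventions $A$ and $\Aop$ give the same functor, so $\HH_0(A)$ and $\HH_0(\Aop)$ are both $\HH_0(A,A)$.

Let $L$ be a left module and $R$ a right module, one of them h-finite, and let $X$ be any bimodule. By \S\ref{models}, the map $\pi\otimes1\colon P\otimes_{A^e}Y\to A\otimes_{A^e}Y$ is a quasi-isomorphism for $Y=L\otimes R$ and for $Y=W\otimes_A X$. Indeed, it reads $R\otimes_A P\otimes_A L\to R\otimes_A L$ in the first case and $W\otimes_{A^e}(X\otimes_A P)\to W\otimes_{A^e}X$ in the second. We use this map to identify
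\begin{align}
\HH_0(A,L\otimes R)&=\Hn^0(R\otimes_A L),\label{LR}\\
\HH_0(A,W\otimes_A X)&=\Hn^0(W\otimes_{A^e}X)\overset{\theta}{\simeq}\Hom_{\Der(A^e)}(A,X).\label{WX}
\end{align}

Let $c\in\HH_0(A,W)$ correspond to $\id_A$ under (\ref{WX}). By naturality, the class corresponding to $\beta\colon A\to X$ is $(1_W\otimes\beta)_*c$. Lemma \ref{basic}(ii) and (iii) also give a natural isomorphism
\begin{equation}\label{bidual}
\HH_0(A,X)\simeq\Hom_{\Der(A^e)}(W,X).
\end{equation}
It sends $c$ to the transpose of $\id_P$, which is $\id_W$. So the class corresponding to $\alpha\colon W\to X$ is $\alpha_*c$.

\subsection{Cycles representing the Hochschild classes}\label{cycles}

In this subsection $M$ is an h-finite left module, $N$ is an h-finite right module, and $f$ and $g$ are closed endomorphisms of degree $0$ of $M$ and $N$. We describe the class of $f$ by means of $P$, and that of $g$ by means of $W$.

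\begin{defi}
Let $\varepsilon\colon M\otimes M^\vee\to A$ be the evaluation $m\otimes\varphi\mapsto\varphi(m)$. The Hochschild class $\hh_A(M,f)$ is the image of $f$ under
\[
\Hom_{\Der(A)}(M,M)\simeq\Hn^0(M^\vee\otimes_A M)=\HH_0(A,M\otimes M^\vee)\xrightarrow{\ \varepsilon_*\ }\HH_0(A).
\]
Over $\Aop$, the same definition gives $\hh_{\Aop}(N,g)$, from $\Hn^0(N\otimes_A N^\vee)$ and the evaluation $\varepsilon\colon N^\vee\otimes N\to A$.
\end{defi}

By Lemma \ref{basic}(iii) we have a quasi-isomorphism
\begin{gather*}
F\colon M^\vee\otimes_A P\otimes_A M\to\Hom^\bullet_A(M,P\otimes_A M),\\
F(\varphi\otimes p\otimes m)(y)=\varphi(y)p\otimes m.
\end{gather*}
Hence there is a $0$-cycle
\begin{equation}\label{v}
v=\sum\varphi\otimes p\otimes m\quad\text{with $\pi_M\circ F(v)$ homotopic to $f$.}
\end{equation}
It represents $f$ in $P\otimes_{A^e}(M\otimes M^\vee)$, so that by definition
\begin{equation}\label{classM}
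\hh_A(M,f)=\Bigl[\,\sum p\otimes\varphi(m)\Bigr]\in\Hn^0(P\otimes_{A^e}A).
\end{equation}

\begin{Rem}
In \cite[\S 4.2]{Petit}, $\varepsilon$ is introduced as the transpose of the morphism $W\to M\otimes M^\vee$ that (\ref{bidual}) attaches to $\id_M$. This is the same map. Indeed, take $v$ as in (\ref{v}) for $f=\id_M$. The transpose is contraction with $v$, namely
\[
y\otimes\psi\longmapsto\sum\varphi(y)\pi(p)\psi(m)=\psi\bigl(\pi_MF(v)(y)\bigr),
\]
and this is homotopic to the evaluation.
\end{Rem}

\begin{Rem}\label{finiterank}
Let $V$ be a complex with finite dimensional total cohomology, and let $T=\sum\ell(-)\,e$ be a chain map $V\to V$ of finite rank, with $\ell\in V^*$ and $e\in V$. Since $V^*\otimes V\to\Hom^\bullet_k(V,V)$ is injective, $\sum\ell\otimes e$ is a cycle. Formula (\ref{classM}) for $A=P=k$ therefore gives
\[
\hh_k(V,T)=\sum\ell(e).
\]
For any chain map $T$, replacing $V$ with its cohomology shows that $\hh_k(V,T)$ is the supertrace $\sum_i(-1)^i\tr\Hn^i(T)$.
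\end{Rem}

We turn to $g$. Composing $1_N\otimes\kappa_N$ with the map of Lemma \ref{basic}(iii) for the h-finite module $N\otimes_A P$, we get a quasi-isomorphism
\begin{gather*}
G\colon N\otimes_A W\otimes_A N^*\to\Hom^\bullet_{\Aop}(N\otimes_A P,N),\\
G(n\otimes w\otimes\xi)(x\otimes p)=\xi(xw'_p)\,nw''_p.
\end{gather*}
Hence there is a $0$-cycle
\begin{equation}\label{u}
u=\sum n\otimes w\otimes\xi\quad\text{with $G(u)$ homotopic to $g\circ\pi_N$.}
\end{equation}
For $\xi\in N^*$ and $n\in N$, let $\xi_n\in A^*$ be the matrix coefficient $a\mapsto\xi(na)$.

\begin{prop}\label{classN}
The element $\sum w\otimes\xi_n$ is a $0$-cycle of $W\otimes_{A^e}A^*$, and
\[
\hh_{\Aop}(N,g)=\kappa_*\Bigl[\,\sum w\otimes\xi_n\Bigr].
\]
\end{prop}

\begin{proof}
Consider the diagram of bimodules
\[
\xymatrix@C=3em{
(W\otimes_A N^*)\otimes N\ar[r]^-{\kappa_N\otimes1}\ar[d]
&(N\otimes_A P)^\vee\otimes N\ar[d]
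&N^\vee\otimes N\ar[l]_-{\pi_N^\vee\otimes1}\ar[d]^-{\varepsilon}\\
W\otimes_A A^*\ar[r]^-{\kappa_A}&P^\vee&A\ar[l]_-{\pi^\vee}
}
\]
whose first two vertical arrows are $w\otimes\xi\otimes n\mapsto w\otimes\xi_n$ and $\psi\otimes n\mapsto\psi(n\otimes-)$. It commutes. In the left square both paths send $w\otimes\xi\otimes n$ to $p\mapsto\xi(nw'_p)w''_p$, and in the right square both send $\psi\otimes n$ to $p\mapsto\psi(n)\pi(p)$.

Apply $\HH_0(A,-)$. The horizontal arrows become isomorphisms, and the bottom row gives $\kappa_*$. By (\ref{LR}) and Lemma \ref{basic}(iii), the top row becomes
\[
\Hn^0(N\otimes_A W\otimes_A N^*)\xrightarrow{G}\Hom_{\Der(\Aop)}(N\otimes_A P,N)\xleftarrow{\circ\pi_N}\Hom_{\Der(\Aop)}(N,N),
\]
in which $[u]$ corresponds to $g$ by (\ref{u}). The left vertical arrow takes the cycle $u$ to $\sum w\otimes\xi_n$, and the right one takes $g$ to $\hh_{\Aop}(N,g)$.
\end{proof}

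\section{The pairing and the Riemann-Roch formula}

\subsection{The Serre duality pairing}

In this subsection we recall how $\cup$ is defined and evaluate it on cycles.

Let $\lambda\in\HH_0(\Aop)$ and $\mu\in\HH_0(A)$, and let $\tilde\lambda,\tilde\mu\colon W\to A$ correspond to them under (\ref{bidual}). Applying to $\tilde\lambda$ the inverse $A^*\Lte_A-$ of the equivalence $W\otimes_A-$ gives a morphism $\lambda^\sharp\colon A\to A^*$. In other words, $\lambda^\sharp$ is the unique morphism of $\Der(A^e)$ such that
\begin{equation}\label{sharp}
\tilde\lambda=\kappa\circ(1_W\otimes\lambda^\sharp).
\end{equation}

\begin{defi}\label{cup}
The scalar $\lambda\cup\mu$ is the composite
\[
k\xrightarrow{\ c\ }A\Lte_{A^e}W\xrightarrow{\ \lambda^\sharp\otimes\tilde\mu\ }A^*\Lte_{A^e}A\longrightarrow k,
\]
where the last arrow is induced by $\zeta\otimes a\mapsto\zeta(a)$.
\end{defi}

\begin{Rem}
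This is the operation constructed in \cite[Proposition 5.2]{Petit}, for the three algebras $k$, $A$, $k$. There $\tilde\lambda$ is tensored on the right over $\Aop$ with $\omega_{\Aop}$, that is, on the left over $A$. The inverse $\omega_{\Aop}$ of $W$ is identified with $A^*$ through the contraction $\Psi$ of \cite[\S 3.4]{Petit}, which for the bimodule $P$ is our $\kappa_A$. The last arrow is the ``integration'' morphism of that paper.
\end{Rem}

\begin{prop}\label{pairing}
Let $z=\sum w\otimes\zeta\in W\otimes_{A^e}A^*$ and $t=\sum p\otimes a\in P\otimes_{A^e}A$ be $0$-cycles. Then
\[
\kappa_*[z]\cup[t]=\sum\zeta(w''_p\,a\,w'_p),
\]
the sum running over the terms of both cycles.
\end{prop}

\begin{proof}
Put $\lambda=\kappa_*[z]$ and $\mu=[t]$. Let $\beta\colon A\to A^*$ be the morphism represented by $\theta(z)\colon P\to A^*$. By (\ref{WX}) we have $[z]=(1_W\otimes\beta)_*c$, so $\lambda=(\kappa\circ(1_W\otimes\beta))_*c$. By (\ref{bidual}) and (\ref{sharp}), this says that $\lambda^\sharp=\beta$. Since $\tilde\mu_*c=[t]$, Definition \ref{cup} gives
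\[
\lambda\cup\mu=\sum\bigl(\theta(z)(p)\bigr)(a)=\sum(w'_p\,\zeta\,w''_p)(a)=\sum\zeta(w''_p\,a\,w'_p).\qedhere
\]
\end{proof}

\subsection{Proof of the formula}

It remains to compose the two representatives of \S\ref{cycles}.

\begin{thm}\label{main}
Suppose that $A$ is proper and homologically smooth. For every endomorphism $f$ of $M\in\Dper(A)$ and every endomorphism $g$ of $N\in\Dper(\Aop)$,
\[
\hh_k(N\Lte_A M,\,g\Lte_A f)=\hh_{\Aop}(N,g)\cup\hh_A(M,f).
\]
\end{thm}

\begin{proof}
We may assume that $M$ and $N$ are h-finite and that $f$ and $g$ are chain maps. Then $V=N\otimes_A M$ computes the derived tensor product. Its total cohomology is finite dimensional, since this holds for $M=A$. Choose $v=\sum\varphi\otimes p\otimes m$ and $u=\sum n\otimes w\otimes\xi$ as in (\ref{v}) and (\ref{u}). The chain map
\[
T\colon\ N\otimes_A M\xrightarrow{\ 1\otimes F(v)\ }N\otimes_A P\otimes_A M\xrightarrow{\ G(u)\otimes1\ }N\otimes_A M
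\]
is homotopic to $g\otimes f$, because $\pi_N\otimes1_M=1_N\otimes\pi_M$. Its first factor sends $x\otimes y$ to $\sum x\varphi(y)\otimes p\otimes m$, so that
\begin{equation}\label{T}
T(x\otimes y)=\sum\xi\bigl(x\,\varphi(y)\,w'_p\bigr)\cdot(nw''_p\otimes m).
\end{equation}
Each term is a linear form on $V$ times a fixed vector of $V$. By Remark \ref{finiterank}, the trace is obtained by evaluating each form on its vector:
\begin{equation}\label{trace}
\hh_k(V,g\otimes f)=\hh_k(V,T)=\sum\xi\bigl(n\,w''_p\,\varphi(m)\,w'_p\bigr).
\end{equation}
By Proposition \ref{pairing}, the last sum is
\[
\kappa_*\Bigl[\,\sum w\otimes\xi_n\Bigr]\cup\Bigl[\,\sum p\otimes\varphi(m)\Bigr].
\]
By Proposition \ref{classN} and formula (\ref{classM}), this is $\hh_{\Aop}(N,g)\cup\hh_A(M,f)$.
\end{proof}

\begin{Rem}\label{signs}
Here are the signs. Fix a term of $u$, a term of $v$, and a homogeneous term $a\otimes b$ of $w(p)$. In (\ref{T}) the sign is $(-1)^{|y||\varphi|+|w||a|}$, so the corresponding term of the supertrace (\ref{trace}) has the sign $(-1)^s$ with
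\[
s=|n|+|b|+|m|+|m||\varphi|+|w||a|.
\]
On the other side, Proposition \ref{classN}, formula (\ref{classM}) and Proposition \ref{pairing} contribute the exponents $|n|$, $|\varphi||p|$ and $|w|(|p|+|b|)+|a|$ respectively. Their sum is congruent to $s$ modulo $2$, since $|\varphi|+|p|+|m|=0$ and $|a|+|b|=|w|+|p|$.
\end{Rem}

\end{document}
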